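\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\mer}{\mathrm{mer}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Manin--Mumford theorem for Appell--Lerch sums]{A Manin--Mumford theorem for\\ Appell--Lerch sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F37, 11F50, 11F27, 33D15}
\keywords{Appell--Lerch sums, mock Jacobi forms, theta quotients, torsion points, product identities}

\begin{abstract}
We ask when a polynomial in Appell--Lerch sums and theta quotients, evaluated at a torsion point, is zero, a modular form, or a modular infinite product. For polynomials of a given shape and with arbitrary coefficients, we prove that all such identities are specializations of functional identities on finitely many torsion cosets. No bound is assumed on the order of the point or on the number of factors in the product. It follows that identities of bounded size fall into finitely many families, and that a modular form of bounded size which is not a product has a number of zeros comparable to the index of its group.
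\end{abstract}
\maketitle

\section{Introduction and statement of results}

Appell--Lerch sums are the building blocks of Ramanujan's mock theta functions. Write $e(z)=e^{2\pi iz}$, and $q=e(\tau)$ for $\tau$ in the upper half plane $\HH$. Let $\eta$ be the Dedekind eta-function. In the normalization of Zwegers \cite{Zw}, the Jacobi theta function and the Appell--Lerch sum are
\begin{align*}
\vartheta(z;\tau)&=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}e\bigl(\nu(z+\tfrac12)\bigr),\\
\mu(u,v;\tau)&=\frac{e(u/2)}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^ne(nv)q^{n(n+1)/2}}{1-e(u)q^n}.
\end{align*}
The function $\mu$ is not a Jacobi form, but a combination of such functions may be one, and may even be a single product. The basic example \cite[Proposition 1.4]{Zw} is
\begin{equation}\label{change}
\mu(u+z,v+z)-\mu(u,v)=\frac{i\eta^3\,\vartheta(u+v+z)\vartheta(z)}{\vartheta(u)\vartheta(v)\vartheta(u+z)\vartheta(v+z)}.
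\end{equation}
If $u,v,z$ are taken to be torsion points, that is, points of $\Q\tau+\Q$, then \eqref{change} gives infinitely many identities between $q$-series.

Many of Ramanujan's identities come with no free variable. Examples are the third order relation
\[
f(q)+4\psi(-q)=\prod_{n\ge1}\frac{(1-q^n)^3}{(1-q^{2n})^2}
\]
proved by Watson \cite{Wa}, and the relations of orders six and ten proved in \cite{AH} and \cite{Ch}. Hickerson and Mortenson \cite{HM} express the functions in these relations through $\mu$ and $\vartheta$ at torsion points. This raises a finiteness question. \emph{Can identities of bounded length occur at torsion points of arbitrarily large order without belonging to a family like \eqref{change}?}

For vanishing sums of roots of unity, Mann \cite{Ma} and Conway and Jones \cite{CJ} showed that they cannot. For the vanishing of one fixed meromorphic Jacobi form, the same answer follows from the Manin--Mumford conjecture, proved by Raynaud \cite{Ra}. Raynaud's theorem does not apply to $\mu$, which is not a section of a line bundle on an abelian variety. It also says nothing about identities whose right hand side is an unspecified product. Those are closer to the integral torsion points of Baker, Ih and Rumely \cite{BIR}. We know of no earlier general treatment of the question for products, even for sums of theta quotients. In this paper we show that the answer is again no.

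We first describe the expressions to be considered. Let $z\in\C^n$, where $n\ge0$. An \emph{argument} is a function $L=\ell\cdot z+\alpha\tau+\beta$ with $\ell\in\Q^n$ and $\alpha,\beta\in\Q$. For a positive integer $t$, put $\varepsilon_{L,t}=e\bigl((\alpha^2\tau+2\alpha\,\ell\cdot z)/2t\bigr)$. Let $\widehat\mu$ be the real analytic completion of $\mu$, recalled in Section~2. The \emph{factors} of modulus $t$ are
\[
\eta(t\tau)^{\pm1},\qquad
\bigl(\varepsilon_{L,t}\,\vartheta(L;t\tau)\bigr)^{\pm1},\qquad
\varepsilon_{L-L',t}^{-1}\,\widehat\mu(L,L';t\tau),
\]
where no argument lies identically in $\Z t\tau+\Z$. Their weights are $\pm\frac12$, $\pm\frac12$ and $\frac12$. Their indices are the quadratic forms $0$, $\pm(\ell\cdot z)^2/2t$ and $-((\ell-\ell')\cdot z)^2/2t$. A \emph{term} is a finite product of factors. Its weight and index are the sums of those of its factors.

Let $\phi$ be a term of index $Q$, and put $B(r,s)=Q(r+s)-Q(r)-Q(s)$. A point $x=(r,s)\in\R^n\times\R^n$ is \emph{regular} if, at $z=r\tau+s$, no argument lies in the corresponding lattice $\Z t\tau+\Z$. We then set
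\[
\phi[x](\tau)=e\bigl(Q(r)\tau+\tfrac12B(r,s)\bigr)\,\phi(r\tau+s;\tau).
\]
We call $x$ a \emph{torsion point} if it is rational. In that case $\phi[x]^+$ denotes the $q$-series obtained by replacing each $\widehat\mu$ by its holomorphic part, which is $\mu$ plus finitely many monomials; see \eqref{plus}.

A \emph{torsion coset} $T$ is a substitution $z=Aw+r_0\tau+s_0$, where $A$ is an integer matrix with independent columns and $r_0,s_0\in\Q^n$. Single points are allowed. If $T$ contains a regular point, then
\[
\phi|_T(w;\tau)=e\bigl(Q(r_0)\tau+B(r_0,Aw)\bigr)\,\phi(Aw+r_0\tau+s_0;\tau)
\]
is a root of unity times a term in the variables $w$.

By a \emph{modular form} we mean a weakly holomorphic form on a congruence subgroup. For a modular form $F\neq0$, we measure the number of zeros by
\[
\rho(F)=\frac{\#\{\text{zeros of $F$ in }\Gamma\backslash\HH\}}{[\SL:\Gamma]}.
\]
Here $\Gamma$ is any torsion free group on which $F$ is modular, and zeros are counted with multiplicity. We call $F$ a \emph{product} if $\rho(F)=0$. Every quotient of eta and theta functions at torsion points is a product, whatever its length and moduli; see \cite{KL} for the converse. A \emph{theta quotient} is a product $h(\tau)$ multiplied by a term that contains no $\widehat\mu$.

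\begin{thm}\label{main}
Let $\phi_1,\dots,\phi_m$ be terms of weight $k$ in $n$ variables. There are a number $\delta>0$, finitely many torsion cosets, and finitely many theta quotients on these cosets, with the following property.

Let $x$ be a torsion point which is regular for all the $\phi_j$, and let $c_j\in\C$. Suppose that
\[
F=c_1\phi_1[x]^++\dots+c_m\phi_m[x]^+
\]
is a modular form of weight $k$. Then there are a coset $T$ in the list, a regular torsion point $y$ of $T$, and numbers $c_j'$ such that
\[
c_j'\,\phi_j|_T[y]=c_j\,\phi_j[x]\qquad(1\le j\le m).
\]
Moreover, if $\Phi_Q$ is the sum of those $c'_j\phi_j|_T$ which have index $Q$, then the following statements hold.
\begin{enumerate}
\item[(i)] Every $\Phi_Q$ is meromorphic.
\item[(ii)] If $F=0$, then every $\Phi_Q$ is identically zero.
\item[(iii)] If $F\ne0$ and $\rho(F)<\delta$, then exactly one $\Phi_Q$ is nonzero, and it is a constant multiple of a theta quotient in the list. In particular, $F$ is a product.
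\end{enumerate}
\end{thm}

So a cancellation of non-holomorphic parts at a torsion point always extends over one of finitely many cosets. The same is true of vanishing and of being a product.

The theorem can be stated without fixing the terms. Let $\psi_1,\dots,\psi_m$ be terms in no variables, all of one weight $k$. We say that $\sum c_j\psi_j^+$ has \emph{size at most $K$} if $m$, the total number of factors, and all the moduli are at most $K$. The rational numbers in the arguments are unrestricted.

\begin{corol}\label{bounded}
For each $K$ there are finitely many tuples of terms $(\phi_j)$ and finitely many theta quotients $\Theta$ with the following property. Every identity stating that a sum of size at most $K$ is zero or a product is obtained, term by term, by specializing an identity
\[
\sum_j c'_j\phi_j=c\,\Theta\qquad(c,c_j'\in\C)
\]
at a torsion point and taking holomorphic parts. This identity holds index by index for all values of the variables.
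\end{corol}

\begin{corol}\label{gap}
For each $K$ there is a $\delta_K>0$ such that every nonzero modular form $F$ of weight $k$ which is a sum of weight $k$ and size at most $K$ satisfies $\rho(F)=0$ or $\rho(F)\ge\delta_K$.
\end{corol}

The proof passes to completions, moves the torsion point by the modular group, and takes limits. The use of equidistribution in problems of Manin--Mumford type goes back to Szpiro, Ullmo and Zhang \cite{SUZ}. The combination of the real coordinates $(r,s)$ with monodromy is familiar from the study of abelian schemes; see \cite{CGHX}. Part (iii) needs one further argument, at the cusps, because some of the coefficients may tend to zero.

The paper is organized as follows. In Section~2 we recall Zwegers' transformation laws and show that identities pass to completions. In Section~3 we prove the equidistribution statement that we need. Section~4 treats torsion points in general position, and Section~5 deduces the three results above.

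\section{Properties of Appell--Lerch sums and their completions}

For $u\in\C$ put $a=\operatorname{Im}u/\operatorname{Im}\tau$, and let $E(\xi)=2\int_0^\xi e^{-\pi v^2}dv$. Zwegers defines
\[
R(u;\tau)=\sum_{\nu\in\frac12+\Z}\Bigl(\sgn\nu-E\bigl((\nu+a)\sqrt{2\operatorname{Im}\tau}\bigr)\Bigr)(-1)^{\nu-\frac12}q^{-\nu^2/2}e(-\nu u).
\]
Let $R^+$ be the same sum with $\sgn(\nu+a)$ in place of $E(\cdot)$. It is a finite sum, and it vanishes for $|a|<\frac12$. The completion and its holomorphic part are
\begin{equation}\label{plus}
\widehat\mu(u,v)=\mu(u,v)+\tfrac i2R(u-v),\qquad
\mu^+(u,v)=\mu(u,v)+\tfrac i2R^+(u-v).
\end{equation}

Matrices act on points from the right, by $(r,s)\gamma=(ar+cs,\,br+ds)$. We write $J(\gamma,\tau)=\eta(\gamma\tau)/\eta(\tau)$, and $(a,b)\wedge(a',b')=ab'-ba'$. For $p=(a,b)$ and $p'=(a',b')$ in $\R^2\setminus\Z^2$, put
\begin{align*}
\theta_p(\tau)&=e\bigl(\tfrac12a^2\tau+\tfrac12ab\bigr)\vartheta(a\tau+b;\tau),\\
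\widehat\mu_{p,p'}(\tau)&=e\bigl(-\tfrac12(a-a')^2\tau-\tfrac12(a-a')(b-b')\bigr)\widehat\mu(a\tau+b,a'\tau+b';\tau).
\end{align*}
In this notation the transformation laws read as follows.

\begin{prop}[{\cite[Proposition 1.3 and Theorem 1.11]{Zw}}]\label{zw}
For $\gamma\in\SL$ with lower row $(c,d)$, we have
\begin{align*}
\theta_p(\gamma\tau)&=J(\gamma,\tau)^3(c\tau+d)^{-1}\theta_{p\gamma}(\tau),\\
\widehat\mu_{p,p'}(\gamma\tau)&=J(\gamma,\tau)^{-3}(c\tau+d)^{2}\widehat\mu_{p\gamma,p'\gamma}(\tau).
\end{align*}
For $w,w'\in2\Z^2$, we have
\[
\theta_{p+w}=e(\tfrac12p\wedge w)\theta_p,\qquad
\widehat\mu_{p+w,p'+w'}=e\bigl(-\tfrac12(p-p')\wedge(w-w')\bigr)\widehat\mu_{p,p'}.
\]
\end{prop}

For an index $Q$, the alternating form
\[
\omega_Q\bigl((r,s),(r',s')\bigr)=\tfrac12\bigl(B(r,s')-B(s,r')\bigr)
\]
is invariant under $\SL$. We abbreviate $(\ell\cdot r,\ell\cdot s)$ to $\ell x$.

\begin{lem}\label{laws}
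Let $\phi$ be a term of weight $k$ and index $Q$. If $M$ is sufficiently divisible, then for all regular $x$,
\begin{align}
\phi[x](\gamma\tau)&=J(\gamma,\tau)^{2k}\,\phi[x\gamma](\tau)&&(\gamma\in\Gamma(M)),\label{mod}\\
\phi[x+\lambda]&=e\bigl(\omega_Q(x,\lambda)\bigr)\,\phi[x]&&(\lambda\in M\Z^{2n}).\label{ell}
\end{align}
There is also a constant $C$, depending only on $\phi$, such that
\begin{equation}\label{growth}
\phi[x](\gamma\tau)=O_{x,\gamma}\bigl(e^{C\operatorname{Im}\tau}\bigr)\qquad(\gamma\in\SL)
\end{equation}
as $\operatorname{Im}\tau\to\infty$ in a vertical strip.
\end{lem}

\begin{proof}
It suffices to treat a single factor. For $\phi=\varepsilon_{L,t}\vartheta(L;t\tau)$, the definitions give
\[
\phi[x](\tau)=e\Bigl(\frac{p_0\wedge\ell x-\alpha\beta}{2t}\Bigr)\theta_p(t\tau),\qquad
p=\Bigl(\frac{\ell\cdot r+\alpha}{t},\ \ell\cdot s+\beta\Bigr),
\]
where $p_0=(\alpha,\beta)$. Then \eqref{ell} is immediate from Proposition~\ref{zw}. For \eqref{mod}, apply the proposition to $\left(\begin{smallmatrix}a&tb\\c/t&d\end{smallmatrix}\right)$. This replaces $\ell x+p_0$ by $\ell x\gamma+p_0+w$, where $w=p_0\gamma-p_0$. For suitable $M$, the elliptic law removes $w$ at the cost of the factor $e\bigl((\ell x\gamma\wedge w)/2t\bigr)$. Since
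\[
p_0\wedge\ell x+\ell x\gamma\wedge w=p_0\wedge\ell x\gamma,
\]
the exponential factors agree. So do the automorphy factors, because $J^2=c\tau+d$ on $\Gamma(12)$ and $\eta(t\tau)/\eta(\tau)$ is a modular function. The calculation for $\widehat\mu$ is the same, with $L-L'$ for $L$ and the opposite signs.

For \eqref{growth}, write $t\gamma\tau=\gamma'\tau'$, where $\gamma'\in\SL$ and $\tau'=(t_1\tau+j)/t_2$ with $t_1t_2=t$. By Proposition~\ref{zw}, it is enough to bound $\eta(\tau')^{\pm1}$, $\theta_p(\tau')^{\pm1}$ and $\widehat\mu_{p,p'}(\tau')$ for $p,p'\in[0,2)^2\setminus\Z^2$. The triple product formula and the series for $\mu$ and $R$ give an exponent that is uniform on this bounded set.
\end{proof}

For linear combinations of mock modular forms, the next lemma is the standard principle that a sum is modular exactly when the shadows cancel \cite{Za}. We need it for polynomials, so we include a proof.

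\begin{lem}\label{cancel}
Let the $\phi_j$ be terms of weight $k$, and let $x$ be a regular torsion point. Put $\widehat F=\sum c_j\phi_j[x]$ and $F=\sum c_j\phi_j[x]^+$. Then $F$ is a modular form of weight $k$ if and only if $\widehat F$ is holomorphic. In that case $F=\widehat F$.
\end{lem}

\begin{proof}
Integration term by term gives
\[
q^{-a^2/2}(R-R^+)(a\tau+b;\tau)
=-i\int_{-\bar\tau}^{i\infty}\frac{\sum_\nu(-1)^{\nu-\frac12}(\nu+a)\,e\bigl(\frac12(\nu+a)^2w-\nu b\bigr)}{\sqrt{-i(w+\tau)}}\,dw.
\]
Hence each factor containing $\widehat\mu$ specializes at $x$ to a function
\[
\widehat f(\tau)=f(\tau)+\int_{-\bar\tau}^{i\infty}\frac{g(w)\,dw}{\sqrt{-i(w+\tau)}},
\]
where $f$ is its holomorphic part and $g$ is a unary theta cusp form of weight $3/2$.

Replace $-\bar\tau$ in all these integrals by an independent variable $\sigma\in\HH$. We obtain a holomorphic function $G(\tau,\sigma)$ with $G(\tau,-\bar\tau)=\widehat F(\tau)$. If $\widehat F$ is holomorphic, it follows that $G(\tau,\sigma)=\widehat F(\tau)$ for all $\sigma$. Letting $\sigma\to i\infty$ gives $F=\widehat F$, and this is a modular form by Lemma~\ref{laws}.

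Conversely, suppose that $F$ is modular. Choose $\widehat f_1,\dots,\widehat f_h$ so that $g_1,\dots,g_h$ form a basis of the span of all the forms $g$. Any other $\widehat f$ differs from a linear combination of these by a modular form of weight $1/2$, and the same relation holds for the holomorphic parts. So there is a polynomial $P$ with
\[
P(\widehat f_1,\dots,\widehat f_h)=\widehat F-F,\qquad P(f_1,\dots,f_h)=0.
\]
Its coefficients are modular forms, and it is homogeneous in weight when each variable is given weight $1/2$. We claim that the second equation forces $P=0$.

Suppose not. Allowing the $f_j$ to be replaced by linearly independent combinations, take a counterexample with $h$ minimal, and then with $\deg P$ minimal. Clearly $h\ge1$. Let $\gamma$ lie in a sufficiently small congruence subgroup, with lower row $(c,d)$ and $c\ne0$. A change of variable in the integral (see \cite[Section 5]{Za}) gives
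\[
f_j(\gamma\tau)=J(\gamma,\tau)\bigl(f_j(\tau)+p_j(\tau)\bigr),\qquad
p_j(\tau)=\int_{d/c}^{i\infty}\frac{g_j(w)\,dw}{\sqrt{-i(w+\tau)}}.
\]
Thus $P(\mathbf f+\mathbf p)=0$, where $\mathbf f=(f_j)$ and $\mathbf p=(p_j)$. The $f_j$ and the coefficients of $P$ have a common period $N$. Writing $P_\tau$ for $P$ with its coefficients evaluated at $\tau$, we get
\begin{equation}\label{shift}
P_\tau\bigl(\mathbf f(\tau)+\mathbf p(\tau+lN)\bigr)=0\qquad(l\in\Z).
\end{equation}

The function $v\mapsto g_1(d/c+iv)$ is bounded on $(0,\infty)$, decays exponentially and is not identically zero. So its moments do not all vanish. Expanding the square root, we find an integer $\kappa\ge0$ and a vector $\mathbf v\ne0$, both independent of $\tau$, with
\[
\mathbf p(\tau+lN)=(\mathbf v+o(1))\,l^{-\kappa-1/2}\qquad(l\to\infty).
\]
Now \eqref{shift} shows that the derivative $\partial_{\mathbf v}P$ vanishes at $\mathbf f$. It is homogeneous in weight and has smaller degree than $P$, so it is zero. Then $P$ is a polynomial in $h-1$ linear forms in the variables, which contradicts the choice of $h$.
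\end{proof}

\section{Equidistribution of torsion points}

Fix terms $\phi_1,\dots,\phi_m$ of weight $k$. From now on, regular means regular for all of them. Let $V_Q$ be the space of functions spanned by the $\phi_j$ of index $Q$, and let $V=\bigoplus_QV_Q$ be the external direct sum. We fix a norm on $V$. Let $V^{\mer}$ be the subspace of elements whose components are all meromorphic.

Terms of different index acquire different phases in \eqref{ell}. We keep track of these phases by means of a torus bundle. Let $\mathcal Q$ be the additive group generated by the indices, and let $\widehat{\mathcal Q}$ be its dual torus. Choose $M\ge3$ as in Lemma~\ref{laws}, and so that every $\omega_Q$ with $Q\in\mathcal Q$ is integral on $\Lambda=M\Z^{2n}$. Then $\Lambda$ acts on $\R^{2n}\times\widehat{\mathcal Q}$ by
\[
(x,\chi)\longmapsto(x+\lambda,\chi'),\qquad\chi'(Q)=\chi(Q)\,e\bigl(-\omega_Q(x,\lambda)\bigr).
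\]
The quotient $\NN$ is compact. The group $\SL$ acts on it through the coordinate $x$, and preserves the probability measure proportional to $dx\,d\chi$.

For $\Phi=(\Phi_Q)\in V$ and $\xi=(x,\chi)$ with $x$ regular, put
\[
\Phi[\xi]=\sum_Q\chi(Q)\,\Phi_Q[x].
\]
By \eqref{ell} this depends only on the class of $\xi$ in $\NN$. It is continuous in $(\Phi,\xi,\tau)$, and by \eqref{mod},
\begin{equation}\label{equiv}
\Phi[\xi](\gamma\tau)=J(\gamma,\tau)^{2k}\,\Phi[\xi\gamma](\tau)\qquad(\gamma\in\Gamma(M)).
\end{equation}
We identify a torsion point $x$ with the point $(x,1)$ of $\NN$. Its orbit is finite.

A sequence of torsion points $x_i$ is called \emph{strict} if, for every nonzero $\ell\in\Z^n$, we have $\ell x_i\notin\Z^2$ for all large $i$. Equivalently, the order of $\ell x_i$ in $(\Q/\Z)^2$ tends to infinity. Far more general theorems on finite orbits are known \cite{BQ}, but the case we need has a short proof.

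\begin{prop}\label{equi}
If $(x_i)$ is strict, then the orbits $x_i\Gamma(M)$ become equidistributed in $\NN$.
\end{prop}

\begin{proof}
It suffices to test against continuous functions $\chi(Q)H(x)$, where $Q\in\mathcal Q$ and $H$ satisfies \eqref{ell}. Let $u=\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$, and let $u'$ be its transpose. Then $(r,s)u=(r,s+Mr)$ and $(r,s)u'=(r+Ms,s)$.

Suppose first that $Q=0$. We may take $H=e\bigl((\ell'\cdot r+\ell\cdot s)/M\bigr)$ with $\ell,\ell'\in\Z^n$ not both zero. By symmetry, assume $\ell\ne0$. The mean of $H$ over a $u$-orbit is zero unless $\ell\cdot r\in\Z$. The order $N_i$ of $\ell x$ is constant on the orbit of $x_i$. So at a point of this orbit with $\ell\cdot r\in\Z$, the number $\ell\cdot s$ has order $N_i$ modulo $1$. Hence such points make up a proportion at most $M/N_i$ of each $u'$-orbit. The mean of $H$ over $x_i\Gamma(M)$ is therefore at most $M/N_i$ in absolute value, and it tends to $0$.

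Now let $Q\ne0$. For $l\ge1$ put $H_l(x)=l^{-1}\sum_{j=1}^lH(xu^j)$. The functions $\chi(Q)H$ and $\chi(Q)H_l$ have the same mean over each orbit, and $|H_l|^2$ is $\Lambda$-periodic. By the Cauchy--Schwarz inequality and the first case, it is enough to show that $\int|H_l|^2dx\to0$ as $l\to\infty$. For fixed $r$, equation \eqref{ell} gives an orthogonal expansion
\[
H(r,s)=\sum_{\nu\in M^{-1}\Z^n}a_\nu(r)\,e\bigl(\nu\cdot s+\tfrac12B(r,s)\bigr).
\]
The matrix $u^j$ multiplies the $\nu$th summand by $e\bigl(jM(\nu\cdot r+Q(r))\bigr)$. Since $Q\ne0$, the number $M(\nu\cdot r+Q(r))$ is an integer only for $r$ in a null set. Parseval's formula and dominated convergence complete the proof.
\end{proof}

\begin{corol}\label{limit}
Let $(x_i)$ be a strict sequence of regular torsion points, and suppose that $\Phi_i\to\Phi$ in $V$.
\begin{enumerate}
\item[(a)] If every $\Phi_i[x_i]$ is holomorphic (resp.\ zero), then $\Phi[\xi]$ is holomorphic (resp.\ zero) for every regular $\xi$.
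\item[(b)] Suppose that all $\Phi_i\in V^{\mer}$ and that $\Phi[\xi]$ has an isolated zero for some regular $\xi$. Then $\Phi_i[x_i]\neq0$ for large $i$, and $\liminf\rho(\Phi_i[x_i])>0$.
\end{enumerate}
\end{corol}

\begin{proof}
For (a), choose $\gamma_i\in\Gamma(M)$ with $x_i\gamma_i\to\xi$. Then $\Phi_i[x_i\gamma_i]\to\Phi[\xi]$ locally uniformly, and we apply \eqref{equiv}.

For (b), take a small disc $\Delta$ about the zero which embeds in $\Gamma(M)\backslash\HH$. By Rouch\'e's theorem, $\Phi_i[\xi']$ has an isolated zero in $\Delta$ for all large $i$ and all $\xi'$ in a fixed neighborhood $U$ of $\xi$. Let $\Gamma_i$ be the stabilizer in $\Gamma(M)$ of the point $x_i\in\NN$. By \eqref{equiv}, $\Phi_i[x_i]$ has a zero in $\gamma\Delta$ whenever $x_i\gamma\in U$. This happens for a proportion of the cosets $\gamma\in\Gamma_i\backslash\Gamma(M)$ that is bounded below. The discs $\gamma\Delta$ are disjoint in $\Gamma_i\backslash\HH$, and (b) follows.
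\end{proof}

\section{Identities at torsion points in general position}

We begin with modularity and vanishing.

\begin{prop}\label{generic}
There is a finite set $\mathcal E\subset\Z^n\setminus\{0\}$ with the following property. Let $x$ be a regular torsion point with $\ell x\notin\Z^2$ for all $\ell\in\mathcal E$, and let $\Phi\in V$. If $\Phi[x]$ is holomorphic, then $\Phi\in V^{\mer}$. If $\Phi[x]=0$, then $\Phi=0$.
\end{prop}

\begin{proof}
Suppose that the first assertion fails for every $\mathcal E$. Then there are a strict sequence $(x_i)$ and elements $\Phi_i\notin V^{\mer}$ such that $\Phi_i[x_i]$ is holomorphic. We may assume that the $\Phi_i$ are unit vectors in a fixed complement of $V^{\mer}$ and that they converge to some $\Phi$. By Corollary~\ref{limit}(a), $\Phi[\xi]$ is holomorphic for every regular $\xi$. Integrating against $\overline{\chi(Q)}$, we see that every $\Phi_Q[x]$ is holomorphic.

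By Lemma~\ref{cancel}, $\Phi_Q[x]$ equals its holomorphic part at each regular torsion point. Restrict $r$ to an open set on which all the signs in the sums $R^+$ are constant. There the holomorphic parts are the specializations of one meromorphic function of $(z,\tau)$. Torsion points are dense, so $\Phi_Q$ agrees with this function on an open subset of $\C^n\times\HH$. Both functions are real analytic on the regular locus, which is connected. Hence $\Phi\in V^{\mer}$, a contradiction.

If the second assertion fails for every $\mathcal E$, we obtain in the same way a unit vector $\Phi$ with $\Phi_Q[x]=0$ for all $Q$ and all regular $x$. This is absurd.
\end{proof}

To treat products we need two lemmas. The last step of the first is the familiar characterization of theta quotients by their divisors; compare \cite{GSZ}.

\begin{lem}\label{quot}
Let $\Theta\in V^{\mer}$ be nonzero. Suppose that $\Theta[\xi]$ has no isolated zero for any regular $\xi$. Then $\Theta$ has only one nonzero component, and this component is a theta quotient.
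\end{lem}

\begin{proof}
By Proposition~\ref{generic}, there is a regular torsion point $x$ at which the nonzero components of $\Theta$ specialize to linearly independent modular forms. Choose a homomorphism $\kappa:\mathcal Q\to\Z$ which separates their indices. If there are at least two such components, then the equation
\[
\sum_Qw^{\kappa(Q)}\,\Theta_Q[x](\tau)=0
\]
has a nonzero solution $w$ which is an algebraic function on a modular curve. This solution is not constant, by linear independence. So it takes a value $w_0$ of modulus one over some point of $\HH$. With $\chi=w_0^{\kappa}$, the nonzero function $\Theta[(x,\chi)]$ then has a zero, contrary to the hypothesis. Thus there is only one component, which we again call $\Theta$.

Let $Z$ be the set of regular $x$ with $\Theta[x]=0$. For each $\tau$, the map $x\mapsto r\tau+s$ identifies $Z$ with the regular part of the zero set of $\Theta(\cdot\,;\tau)$. If $Z$ is not empty, it is therefore a complex hypersurface for each of the complex structures obtained in this way. The structures for $\tau=i$ and $\tau=2i$ generate the algebra of real $2\times2$ matrices acting on $(r,s)$. So at a general point the tangent space of $Z$ has the form $\{x:\ell x=0\}$ with $\ell\in\R^n$. The Gauss map of $Z$ is then holomorphic with real values, and hence locally constant. It follows that the closure of $Z$ is a locally finite union of affine subspaces $\{x:\ell x=p\}$.

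This union is $\Lambda$-periodic. So each $\ell$ can be scaled to be a primitive integer vector, and there are finitely many subspaces modulo $\Lambda$. By \eqref{mod} they are permuted by the matrices $u$ and $u'$ of Section~3, which forces $p\in\Q^2$. The non-regular points form a union of subspaces of the same kind.

Consequently the divisor of $\Theta$ on $\C^n\times\HH$ is a finite integral combination of the divisors of functions
\[
\vartheta\bigl((\ell\cdot z+\alpha\tau+\beta)/M;\tau\bigr),\qquad \ell\in\Z^n\text{ primitive},\quad\alpha,\beta\in\Q.
\]
Divide $\Theta$ by the corresponding term. The quotient $h$ is holomorphic and has no zeros. It satisfies \eqref{mod} and \eqref{ell} for some weight, some index $Q'$ and a multiple of $M$.

For fixed $\tau$, equation \eqref{ell} gives $\log|h|=O(1+|z|^2)$, so $\log h$ is a polynomial in $z$ of degree at most two. Periodicity in the real directions gives $h=h_0(\tau)e(\lambda\cdot z)$ with $\lambda$ real. As $|h[x]|$ is periodic in $r$, we must have $Q'=0$ and $\lambda=0$. Finally, \eqref{mod} and \eqref{growth} show that $h_0$ is a modular form. It has no zeros, so it is a product.
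\end{proof}

\begin{lem}\label{const}
Let $\psi\neq0$ be meromorphic on $\C^n\times\HH$, and form $\psi[x]$ with respect to an index $Q$. If $\psi[x]$ is independent of $\tau$ for all $x$ in a nonempty open set, then $Q=0$ and $\psi$ is constant.
\end{lem}

\begin{proof}
On a smaller open set we can write
\[
\psi(r\tau+s;\tau)=e\bigl(b(r,s)-Q(r)\tau-\tfrac12B(r,s)\bigr)
\]
with $b$ smooth. The left hand side is annihilated by $\partial_{r_j}-\tau\partial_{s_j}$. Let $\mathbf e_j$ be the $j$th unit vector. Comparing powers of $\tau$ gives
\[
\partial_{r_j}b=\tfrac12B(\mathbf e_j,s),\qquad\partial_{s_j}b=-\tfrac12B(\mathbf e_j,r).
\]
Equality of the mixed partial derivatives forces $B=0$, and then $b$ is locally constant.
\end{proof}

Lemma~\ref{quot} will show that a limit of product identities is a functional product identity. The next proposition shows that this limit is attained.

\begin{prop}\label{rigid}
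Let $(x_i)$ be a strict sequence of regular torsion points. Let $\Phi_i\in V^{\mer}$ satisfy $\Phi_i[x_i]\ne0$ and $\rho(\Phi_i[x_i])\to0$. Then infinitely many of the $\Phi_i$ are constant multiples of one theta quotient.
\end{prop}

\begin{proof}
After scaling and passing to a subsequence, we have $\Phi_i\to\Theta\ne0$. By Corollary~\ref{limit}(b) and Lemma~\ref{quot}, $\Theta$ is a theta quotient. Suppose that only finitely many $\Phi_i$ are multiples of $\Theta$. After scaling and passing to a subsequence again, we may write
\[
\Phi_i=\Theta+\epsilon_i\Xi_i,\qquad0<\epsilon_i\to0,\qquad\Xi_i\to\Xi,
\]
where $\Xi_i$ and $\Xi$ are unit vectors in a complement of $\C\Theta$ in $V^{\mer}$.

Choose a finite set $\mathcal L\subset\Z^n\setminus\{0\}$ such that every point of
\[
\NN'=\{(x,\chi)\in\NN:\ \ell x\notin\Z^2\text{ for all }\ell\in\mathcal L\}
\]
is regular, both for the $\phi_j$ and for the theta factors of $\Theta$. The set $\NN'$ is open, dense and $\SL$-invariant, and it contains $x_i$ for large $i$. For $\xi\in\NN'$ the function $\Theta[\xi]$ has no zeros, so
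\[
g_i(\xi;\tau)=\frac{\Xi_i[\xi](\tau)}{\Theta[\xi](\tau)}
\]
is holomorphic in $\tau$. The $g_i$ are uniformly bounded on compact subsets of $\NN'\times\HH$.

Let $\Gamma_i$ be the stabilizer of $x_i$ in $\Gamma(M)$, and let $I_i=[\SL:\Gamma_i]$. Then $f_i=g_i(x_i;\cdot)$ is a modular function for $\Gamma_i$ whose poles lie at the cusps. Let $D_i$ be its degree. We shall bound $D_i/I_i$ from below and from above.

\emph{Lower bound.} There is a $\xi\in\NN'$ for which $\Xi[\xi]/\Theta[\xi]$ is not constant. Otherwise, integration over $\chi$ would show that every $\Xi_Q[x]/\Theta[x]$ is independent of $\tau$, and Lemma~\ref{const} would give $\Xi\in\C\Theta$. Let $c$ be a value taken by $\Xi[\xi]/\Theta[\xi]$. Apply Corollary~\ref{limit}(b) to $\Xi_i-c\Theta$. It shows that, for large $i$, the function $f_i$ is not constant and takes the value $c$ at least a fixed multiple of $I_i$ times. Hence
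\begin{equation}\label{lower}
\liminf D_i/I_i>0.
\end{equation}

\emph{Upper bound.} For $\gamma\in\SL$, let $\pi_i(\gamma)\ge0$ be the order of the pole of $f_i(\gamma\tau)$ at $i\infty$, measured in powers of $q$. A cusp of width $w$ corresponds to $2w$ cosets, so
\[
D_i=\frac12\sum_{\gamma\in\Gamma_i\backslash\SL}\pi_i(\gamma).
\]
Apply \eqref{growth} to the $\phi_j$ and to the inverses of the theta factors of $\Theta$. This gives $\pi_i(\gamma)\le C$, with $C$ independent of $i$ and $\gamma$.

Fix $\beta>0$. Let $\mathcal K\subset\NN'$ be the compact set on which $\ell\cdot r$ has distance at least $\beta$ from $\Z$ for every $\ell\in\mathcal L$. It is stable under $u$. Call $\gamma$ \emph{good} if $x_i\gamma\in\mathcal K$. This depends only on the cusp $\gamma(i\infty)$. By Proposition~\ref{equi}, the proportion of cosets that are not good is at most $2\beta|\mathcal L|+o(1)$.

Let $\gamma$ be good, and let $\sigma$ represent its class modulo $\Gamma(M)$ in a fixed finite set of representatives. For $j\in\Z$ and $0\le v\le M$, equation \eqref{equiv} gives
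\[
f_i\bigl(\gamma(jM+v+\sqrt{-1})\bigr)=g_i\bigl(x_i\gamma u^j\sigma^{-1};\,\sigma(v+\sqrt{-1})\bigr).
\]
The arguments on the right range over a fixed compact subset of $\NN'\times\HH$. Therefore, once $i$ is large in terms of $\beta$, we have $|\epsilon_if_i(\gamma\tau)|<1$ on the whole line $\operatorname{Im}\tau=1$, for every good $\gamma$.

Now apply the argument principle in the local parameter at a good cusp. The order of the pole of $f_i$ there equals the number of zeros of
\[
1+\epsilon_if_i=\Phi_i[x_i]/\Theta[x_i]
\]
in the image of $\gamma\{\operatorname{Im}\tau>1\}$ in $\Gamma_i\backslash\HH$. These images are disjoint for distinct cusps. So the good cusps contribute at most $\rho(\Phi_i[x_i])I_i$ to $D_i$, and
\[
D_i/I_i\le\rho(\Phi_i[x_i])+C\beta|\mathcal L|+o(1).
\]
Since $\beta$ is arbitrary, this contradicts \eqref{lower}.
\end{proof}

\begin{corol}\label{prod}
The set $\mathcal E$ in Proposition~\ref{generic} can be chosen so that the following also holds, for some $\delta>0$. If $\Phi[x]$ is holomorphic and nonzero, and $\rho(\Phi[x])<\delta$, then $\Phi$ is a theta quotient. Moreover, $V$ contains only finitely many theta quotients up to constant multiples.
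\end{corol}

\begin{proof}
If the first statement failed for all $\mathcal E$ and $\delta$, we would obtain sequences as in Proposition~\ref{rigid} in which no $\Phi_i$ is a theta quotient. If the second failed, take pairwise non-proportional theta quotients $\Phi_i\in V$. Choose a strict sequence of regular torsion points with $x_i$ off the divisor of $\Phi_i$. Then $\rho(\Phi_i[x_i])=0$ for all $i$. Both cases contradict Proposition~\ref{rigid}.
\end{proof}

All the statements of this section include the case $n=0$. There $\NN$ is a point, the constant sequence is strict, and $\mathcal E$ and $\mathcal L$ are empty.

\section{Applications to identities of bounded size}

We record two consequences of the definitions. Let $T$ be the coset $z=Aw+r_0\tau+s_0$, and let $y=(r,s)$ be a regular torsion point of $T$. Then $\phi|_T[y]$ is a root of unity times $\phi[(Ar+r_0,As+s_0)]$. Also, restriction to a coset of $T$ agrees, up to a root of unity, with restriction to the composite coset.

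\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{cancel}, the hypothesis says that $\sum c_j\phi_j[x]$ is holomorphic, and this sum is then equal to $F$. We prove the theorem in this form, by induction on $n$.

Take $\mathcal E$ and $\delta$ from Corollary~\ref{prod}. We put in our lists the full coset $z=w$ and one representative of each of the finitely many lines of theta quotients in $V$. If $\ell x\notin\Z^2$ for all $\ell\in\mathcal E$, we take $y=x$ and $c_j'=c_j$. The assertions about the $\Phi_Q$ then follow from Proposition~\ref{generic} and Corollary~\ref{prod}. This settles the case $n=0$.

Modulo $\Lambda$, the remaining torsion points lie on finitely many torsion cosets $T$ in $n-1$ variables. We discard those that contain no regular point. If $x$ is congruent modulo $\Lambda$ to the point $y$ of $T$, then \eqref{ell} and the remarks above give
\[
\phi_j[x]=\zeta_j\,\phi_j|_T[y]
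\]
with roots of unity $\zeta_j$. Apply the induction hypothesis to the $\phi_j|_T$, with coefficients $\zeta_jc_j$. We add the resulting lists to ours and take the smallest of the finitely many values of $\delta$.

It remains to check the last assertion of (iii). We have $F=\Phi_Q[y]$, where $\Phi_Q$ is a theta quotient and $y$ is regular. Each component of the divisor of $\Phi_Q$ either contains the curve $w=r\tau+s$ defined by $y$ or is disjoint from it. Since $F\ne0$, it follows that $F$ has no zeros.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{bounded} and \ref{gap}]
Given a sum $\sum c_j\psi_j^+$ of size at most $K$, replace each argument that occurs in it by a new variable. We obtain terms $\phi_j$ in at most $2K$ variables, and only finitely many tuples $(\phi_j)$ arise in this way. The original arguments define a regular torsion point $x$, and each $\psi_j$ is a root of unity times $\phi_j[x]$.

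Apply Theorem~\ref{main} to each of these tuples. Corollary~\ref{bounded} follows from (ii) and (iii), with the tuples $(\phi_j|_T)$. Corollary~\ref{gap} follows from (iii), with $\delta_K$ the least of the numbers $\delta$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} shows that, in each size, identities with no free variable can occur only at torsion points of bounded order. The proof rests on compactness, and it gives no value for this bound or for $\delta_K$. Explicit values would be a step towards a complete table of the short identities.

We have also kept the moduli bounded. To let the moduli $t$ in $q^t$ grow is a problem of Andr\'e--Oort type, and we have not solved it. The obstacle in our method is the estimate at the cusps in Proposition~\ref{rigid}, which is not uniform in the moduli.

\end{document}
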